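\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\MAJ}{\mathrm{MAJ}}

\title{Lower bounds for majority and local rainbow colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local rainbow colorings come from a problem of Karchmer and Wigderson, whose aim was to prove lower bounds for span programs. We obtain new results on these lower bounds and on the colorings themselves.
\begin{itemize}
\item For every fixed prime power $q$, a span program over $\F_q$ for the majority of $n$ bits has size at least $(1-o(1))n\log_q\log n$. This improves the bound $\Omega(n\log\log\log^{*}n)$ proved over $\F_2$ by Karchmer and Wigderson in 1993.
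\item A nondeterministic branching program for majority has size $\Omega(n(\log\log n)^{c})$ for an absolute constant $c>0$. This improves the bound $\Omega(n\log\log\log^{*}n)$ proved by Razborov in 1990.
\item The disjoint union of a three-edge path and an edge has local rainbow colorings with $n^{o(1)}$ colors. This was the one case left open by Janzer and Janzer, so the classification of the graphs that need polynomially many colors is now complete.
\end{itemize}
\end{abstract}

\section{Introduction}
How large must a program be in order to count? Let $\MAJ_n$ be the Boolean function that accepts $x\in\{0,1\}^n$ when at least $\lceil n/2\rceil$ of its bits are ones. In nondeterministic and linear algebraic models of computation it is difficult to show that $\MAJ_n$ needs more than linear size. In particular, the subfunction counting method of Nechiporuk, which gives larger bounds for other functions, does not help for symmetric ones (see~\cite{Jukna} for background). Razborov~\cite{Razborov} proved that nondeterministic branching programs for $\MAJ_n$ have size $\Omega(n\log\log\log^{*}n)$. Karchmer and Wigderson~\cite{KW} introduced span programs, and proved the same bound for them over $\F_2$, where the known upper bound is $O(n\log n)$. As far as we know, neither lower bound has been improved since.

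Both proofs are instances of the fusion method, and both rest on Ramsey-type statements with very weak bounds. In his survey of the method, Wigderson~\cite{Wigderson} posed the following problem, which isolates one such statement.

\begin{problem}\label{prob:W}
Estimate the least $k$ for which there are colorings $\chi_1,\dots,\chi_n:\{0,1\}^n\to[k]$ with the following property. Any three distinct vectors receive three distinct colors from some $\chi_i$, where $i$ is a coordinate in which the three vectors are not all equal.
\end{problem}

By looking at vectors of weight two, Alon and Ben-Eliezer~\cite{AB} were led to a graph parameter. Give each vertex $v$ of $K_n$ its own coloring $f_v$ of $E(K_n)$. For a graph $H$, let $C(n,H)$ be the least number of colors with which this can be done so that every copy of $H$ is rainbow under $f_v$ for one of its own vertices $v$. They determined when $C(n,H)$ is bounded and asked whether it grows polynomially otherwise. They confirmed this for graphs with at least $13$ edges. Cheng and Xu~\cite{CX} lowered $13$ to $6$ and raised the case of graphs with four edges. Janzer and Janzer~\cite{JJ} then decided every case but one. We write $P_3$ for the path with three edges.

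\begin{theorem}[\cite{JJ}]\label{thm:JJ}
Let $H$ be a graph that is not $P_3\sqcup K_2$ together with zero or more isolated vertices.
\begin{itemize}
\item If $H$ has at least five edges, or has four edges and no triangle, then $C(n,H)=\Omega(n^b)$ for some $b=b(H)>0$.
\item Otherwise $C(n,H)=n^{o(1)}$.
\end{itemize}
\end{theorem}

A hypergraph version of $C(n,H)$ was studied in~\cite{Li}. In this paper we first return to the lower bounds that motivated this line of work. The two models are defined in Section~\ref{sec:pre}.

\begin{theorem}\label{thm:span}
Fix a prime power $q$. Every span program over $\F_q$ that computes $\MAJ_n$ has size at least
\[
(1-o(1))\,n\log_q\log n .
\]
\end{theorem}

Some dependence on $q$ is necessary, since size $n$ is enough when $q>n$~\cite{KW}. Span programs over $\F_2$ simulate parity branching programs with a constant factor increase in size~\cite{KW}, so these also need size $\Omega(n\log\log n)$ to compute majority.

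\begin{theorem}\label{thm:nbp}
There is an absolute constant $c>0$ such that every nondeterministic branching program that computes $\MAJ_n$ has size $\Omega(n(\log\log n)^c)$.
\end{theorem}

Theorem~\ref{thm:nbp} holds in Razborov's model of switching-and-rectifier networks. There is no restriction on the width or on the order of reading, directed cycles are allowed, and unlabeled edges are free.

Our third result settles the graph excluded from Theorem~\ref{thm:JJ}.

\begin{theorem}\label{thm:last}
We have $C(n,P_3\sqcup K_2)\leqslant 2^{O(\sqrt{\log n\log\log n})}$.
\end{theorem}

Adding isolated vertices to $H$ cannot increase $C(n,H)$. So Theorems~\ref{thm:JJ} and~\ref{thm:last} give the full classification.

\begin{corollary}
If $H$ has at least five edges, or has four edges and contains neither a triangle nor $P_3\sqcup K_2$, then $C(n,H)=\Omega(n^b)$ for some $b>0$. For every other graph, $C(n,H)=n^{o(1)}$.
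\end{corollary}

The proofs of Theorems~\ref{thm:span} and~\ref{thm:nbp} do not go through Problem~\ref{prob:W}, which remains open. We fix all variables outside two sets $A$ and $B$, chosen so that the program can pass little information between them, and then splice two computations. This plan is due to Alon and Maass~\cite{AM} and to Babai, Pudl\'ak, R\"odl and Szemer\'edi~\cite{BPRS}, who used it for deterministic branching programs. Our contribution is to find such sets in models that have neither an order of reading nor a unique computation path. The coloring in Theorem~\ref{thm:last} adapts the grid coloring of Conlon, Fox, Lee and Sudakov~\cite{CFLS}, which also underlies the bound for $P_3$ in~\cite{JJ}.

\medskip
\noindent\textbf{Notation.} We write $[k]=\{1,\dots,k\}$ and use $\sqcup$ for the vertex-disjoint union of graphs. Logarithms have base two unless another base is shown, and $\log^*$ is the iterated logarithm. A path has no repeated vertex and may consist of a single vertex, while a walk may repeat vertices and edges. Throughout, $n$ is large.

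\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:pre} defines the models and the inputs that we splice. Sections~\ref{sec:span}, \ref{sec:nbp} and~\ref{sec:last} prove Theorems~\ref{thm:span}, \ref{thm:nbp} and~\ref{thm:last}, and can be read independently. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:pre}
A \emph{span program} over $\F_q$ consists of a finite-dimensional vector space $V$, a nonzero target $\tau\in V$, and a list of vectors of $V$ called \emph{rows}. Each row is either unlabeled or labeled by a literal $x_i$ or $\neg x_i$. A row is \emph{true} under an input if it is unlabeled or its literal is true. The program accepts an input if $\tau$ lies in the span of the true rows. Its \emph{size} is the number of labeled rows.

A \emph{nondeterministic branching program} is a directed multigraph with two distinguished vertices, the source and the sink, in which each edge is either unlabeled or labeled by a literal. It accepts an input if there is a directed path of true edges from the source to the sink. Its \emph{size} is the number of labeled edges.

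In both models, a row or an edge \emph{belongs to} the variable in its label. We work with a set $R$ of at most $n/2$ variables and an integer $m\leqslant |R|$. Fix an input $z$ that has exactly $\lceil n/2\rceil-m$ ones, none of them in $R$. Given disjoint subsets $A=\{a_1,\dots,a_m\}$ and $B=\{b_1,\dots,b_m\}$ of $R$, let $z^{i,j}$ be obtained from $z$ by setting $a_1,\dots,a_i$ and $b_1,\dots,b_j$ to one. Then
\begin{equation}\label{eq:stair}
\MAJ_n(z^{i,j})=1\quad\text{if and only if}\quad i+j\geqslant m .
\end{equation}
In each model we will find $i<j$ such that accepting computations on $z^{i,m-i}$ and $z^{j,m-j}$ combine into one on $z^{i,m-j}$. This contradicts~\eqref{eq:stair}.

\section{Span programs}\label{sec:span}

\begin{proposition}\label{prop:span}
Suppose that a span program over $\F_q$ computes $\MAJ_n$. Let $\beta$ be a positive integer, let $m=q^\beta$, and let $R$ be a set of at most $n/2$ variables, each having at most $\beta$ rows. Then $|R|<2mq^{\beta^2m}$.
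\end{proposition}

\begin{proof}
Suppose not. By adding zero rows, we may assume that each variable of $R$ has exactly $\beta$ rows, listed in some order. Fix $z$ as in Section~\ref{sec:pre} and take any $A\subseteq R$ of size $m$. For a set $X$ of variables, let $V_X$ be the span of all rows belonging to $X$.

We first choose $B$. Consider the rows that are true under $z$ and do not belong to $A$. Let $Z_0$ be their span, and select a basis $\mathcal B_0$ of $Z_0$ among them. Extend it to a basis $\mathcal B_0\cup\mathcal B_1$ of $Z_0+V_A$, and then to a basis of $V$. Let $\pi:V\to\F_q^{\mathcal B_1}$ record the coordinates on $\mathcal B_1$, and put
\[
U=V_A\cap Z_0=V_A\cap\ker\pi .
\]
Then $\dim U+|\mathcal B_1|=\dim V_A\leqslant\beta m$.

For a row $\rho\in\mathcal B_0$, let $\varphi_\rho:U\to\F_q$ be the linear functional that gives the coordinate on $\rho$. For all other rows put $\varphi_\rho=0$. The \emph{signature} of a row $\rho$ is $(\varphi_\rho,\pi(\rho))$. There are at most $q^{\beta m}$ signatures. At least one entry of each signature is zero, because $\pi$ vanishes on $\mathcal B_0$. Since $|R\setminus A|\geqslant mq^{\beta^2m}$, there is a set $B\subseteq R\setminus A$ of $m$ variables whose rows have the same list of signatures, say $(\varphi_1,p_1),\dots,(\varphi_\beta,p_\beta)$.

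Let $Z\subseteq Z_0$ be the span of the rows that are true under $z$ and do not belong to $A\cup B$, and let $W=V_A\cap(V_B+Z)$. We claim that
\begin{equation}\label{eq:dim}
\dim W/(W\cap Z)\leqslant\beta .
\end{equation}
As $\pi(Z)=0$, the space $\pi(W)$ lies in $\pi(V_B)$, which is spanned by $p_1,\dots,p_\beta$. Next, $W\cap\ker\pi\subseteq U$. If a vector of $U$ is killed by $\varphi_1,\dots,\varphi_\beta$, then its expansion in $\mathcal B_0$ uses no row belonging to $B$, so it lies in $Z$. Hence the dimension in~\eqref{eq:dim} is at most
\[
|\{h:p_h\neq0\}|+|\{h:\varphi_h\neq0\}|\leqslant\beta ,
\]
as claimed.

For $0\leqslant i\leqslant m$ the program accepts $z^{i,m-i}$. So we can write $\tau=u_i+v_i+w_i$, where $w_i\in Z$, and $u_i$ and $v_i$ are combinations of rows that are true under $z^{i,m-i}$ and belong to $A$ and to $B$, respectively. The $m+1$ vectors $u_i-u_0$ all lie in $W$. By~\eqref{eq:dim} they take at most $q^\beta=m$ values modulo $Z$, so $u_j-u_i\in Z$ for some $i<j$. Now
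\[
\tau=u_i+v_j+(w_j+u_j-u_i),
\]
and all three terms are spanned by rows that are true under $z^{i,m-j}$. This contradicts~\eqref{eq:stair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
Let the program have size $S$. Since $\MAJ_n$ depends on all its variables, $S\geqslant n$. Fix $0<\varepsilon<1/2$ and put $\beta=\lfloor S/((1-\varepsilon)n)\rfloor$. At least $\varepsilon n$ variables have at most $\beta$ rows each. Proposition~\ref{prop:span}, applied to $\lceil\varepsilon n\rceil$ of them, gives $\log_q(\varepsilon n)\leqslant3\beta^2q^\beta$. Thus $\beta\geqslant(1-o(1))\log_q\log n$, and the theorem follows since $\varepsilon$ was arbitrary.
\end{proof}

\section{Nondeterministic branching programs}\label{sec:nbp}

\begin{proposition}\label{prop:nbp}
There is an absolute constant $C$ with the following property. Suppose that a nondeterministic branching program computes $\MAJ_n$. Let $\beta\geqslant2$ be an integer, and let $R$ be a set of at most $n/2$ variables, each having at most $\beta$ edges. Then $|R|<2^{2^{\beta^C}}$.
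\end{proposition}

In a program of size $S\geqslant n$, at least half of the variables have at most $\lfloor 2S/n\rfloor$ edges each. So Proposition~\ref{prop:nbp} implies Theorem~\ref{thm:nbp} with $c=1/C$.

For the rest of the section, suppose that $|R|\geqslant2^{2^{\beta^C}}$ with $C$ large. Put
\[
Q=2\beta^2,\qquad J=2\beta(\beta+1)+1,\qquad T=QJ,\qquad r=4\beta^2T+Q,\qquad m=(2r+2)^{r+1}.
\]
Then $m=2^{\beta^{O(1)}}\leqslant|R|$, and we fix $z$ as in Section~\ref{sec:pre}. An edge labeled $x_i$ is \emph{positive}, and an edge labeled $\neg x_i$ is \emph{negative}. By adding isolated edges on new vertices, we may assume that each variable of $R$ has exactly $\beta$ positive and $\beta$ negative edges. We number the edges of each kind from $1$ to $\beta$.

Let $G$ be the directed graph formed by the edges that are true under $z$. It contains all negative edges of $R$ and no positive edge of $R$. A path in $G$ \emph{meets} a variable of $R$ if it contains a negative edge of that variable.

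\subsection{Links and hubs}
Given disjoint sets $A,B\subseteq R$, a \emph{type} $\sigma$ consists of two numbers $h,h'\in[\beta]$ and a direction, from $A$ to $B$ or from $B$ to $A$. There are $Q$ types. Let $(a,b)\in A\times B$. If $\sigma$ goes from $A$ to $B$, then a \emph{$\sigma$-link for $(a,b)$} is a path in $G$ that starts at the head of the $h$-th positive edge of $a$, ends at the tail of the $h'$-th positive edge of $b$, and meets neither $a$ nor $b$. For the other direction, exchange the roles of $a$ and $b$.

Setting a variable to one destroys the links that meet it, so it is not enough to know which links exist in $G$. The next lemma says that, for suitable $A$ and $B$, the links of each type can either be chosen out of reach of this effect or be rerouted through a few vertices.

\begin{lemma}\label{lem:hubs}
There are disjoint sets $A,B\subseteq R$ of size $m$ and a set $H$ of at most $4\beta^2T$ vertices such that every type $\sigma$ satisfies one of the following.
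\begin{itemize}
\item[(a)] Every $(a,b)\in A\times B$ has a $\sigma$-link that meets no variable of $A\cup B$.
\item[(b)] For every $(a,b)\in A\times B$ and every $\sigma$-link $P$ for $(a,b)$, some walk in $G$ with the same start and end as $P$ visits $H$, and uses no edge belonging to $A\cup B$ other than edges of $P$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:nbp}, assuming Lemma~\ref{lem:hubs}]
For each type $\sigma$ satisfying (a), add a new vertex $v_\sigma$ to the program. Add unlabeled edges from the start of every $\sigma$-link to $v_\sigma$, and from $v_\sigma$ to the end of every $\sigma$-link. By (a), each passage through $v_\sigma$ can be replaced by a path of the original program that is true under all inputs $z^{i,j}$. So the new program still accepts $z^{i,j}$ only if $i+j\geqslant m$. Call the new vertices and the vertices of $H$ \emph{hubs}. There are at most $r$ of them.

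For $0\leqslant i\leqslant m$, take an accepting path for $z^{i,m-i}$ in the original program, and mark the positive edges of $A\cup B$ on it. If two consecutive marked edges belong one to $A$ and one to $B$, then the subpath between them is a link. Replace each such link by a walk through a hub, using $v_\sigma$ if its type $\sigma$ satisfies (a) and using (b) otherwise. All edges of the resulting walk are true under $z^{i,m-i}$.

Cut this walk into segments at its visits to hubs. No segment contains positive edges of both $A$ and $B$. Call a segment an \emph{$A$-segment} if it has no positive edge of $B$, and a \emph{$B$-segment} otherwise. As long as some hub is visited twice, delete the segments between the two visits. We end with an accepting walk $W_i$ that visits each hub at most once. Its \emph{pattern} is the sequence of hubs visited, together with the kind of each segment. There are at most $(r+1)^r2^{r+1}\leqslant m$ patterns, so $W_i$ and $W_j$ have the same pattern for some $i<j$.

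The $A$-segments of $W_i$ and the $B$-segments of $W_j$ therefore form a walk from the source to the sink. The input $z^{i,m-j}$ arises from $z^{i,m-i}$ by changing some variables of $B$ from one to zero, which keeps the $A$-segments of $W_i$ true. It also arises from $z^{j,m-j}$ by changing some variables of $A$ from one to zero, which keeps the $B$-segments of $W_j$ true. So $z^{i,m-j}$ is accepted, contrary to~\eqref{eq:stair}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hubs}}
We start with large sets $A$ and $B$ and shrink them repeatedly. The negative edges that a single path can use in large numbers will be confined to nested intervals on a few fixed paths. A link that meets few variables gives (a). A link that meets many variables at many stages must touch one of the fixed paths on both sides of the end of an interval, and this gives (b).

For each side $X\in\{A,B\}$ we define parameters from a number $L_X$ by
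\[
\varepsilon_X=\frac1{8Qm^3L_X},\quad
\delta_X=\frac{\varepsilon_X}{4\beta^2},\quad
K_X=L_X\Big(\frac{4\beta}{\delta_X}\Big)^{\beta^2},\quad
\lambda_X=\frac{\delta_X}{K_X^{T+2}},\quad
N_X=\big\lceil m\lambda_X^{-\beta-1}\big\rceil .
\]
First take $L_A=2^Q$, which gives $N_A=2^{\beta^{O(1)}}$. Then take $L_B=2^{QN_A}$, which gives $N_B=2^{N_A\beta^{O(1)}}$. For $C$ large we have $N_A+N_B\leqslant|R|$. We begin with any disjoint $A,B\subseteq R$ of sizes $N_A$ and $N_B$. The parameters stay fixed while the sets shrink.

\medskip
\noindent\textbf{Step 1: Threading.}
Suppose that for a side $X$ and a number $h\in[\beta]$, some path in $G$ contains the $h$-th negative edges of at least $\lambda_X|X|$ variables of $X$. Replace $X$ by the set of these variables, name the path $P_{X,h}$, and call the pair $(X,h)$ \emph{threaded}. Repeat this as long as it is possible for a pair that is not yet threaded.

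Each side shrinks at most $\beta$ times, so its size $M_X$ after this step is at least $m/\lambda_X$. Steps 2 and 3 will shrink it by a total factor of at most $K_X^{T+2}$. Hence every version $X'$ of $X$ in those steps satisfies
\begin{equation}\label{eq:size}
\delta_X|X'|\geqslant\lambda_XM_X\geqslant m .
\end{equation}
In particular, we have the following.
\begin{itemize}
\item[$(*)$] If $(X,h)$ is not threaded, then every path in $G$ contains the $h$-th negative edges of at most $\delta_X|X'|$ variables of $X'$.
\end{itemize}

\medskip
\noindent\textbf{Step 2: Separating the sides.}
There are at most $2\beta$ paths $P_{X,h}$. Deleting the negative edges of $A$ cuts each of them into at most $\beta N_A+1$ subpaths, which we call \emph{gaps}. Classify the variables of $B$ by recording, for each of their $\beta$ negative edges and each of these paths, the gap containing the edge, if there is one. Keep the largest class. This shrinks $B$ by a factor of at most $(\beta N_A+2)^{2\beta^2}\leqslant K_B$.

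If $(B,h)$ is threaded, then the $h$-th negative edges of $B$ now lie in a single gap of $P_{B,h}$. We call this gap the \emph{track} of $(B,h)$. If $(A,h)$ is threaded, then at most $\beta$ gaps of $P_{A,h}$ contain negative edges of $B$. Deleting the edges of these gaps leaves the rest of $P_{A,h}$ in at most $\beta+1$ subpaths. Choose the one containing the most $h$-th negative edges of $A$ as the track of $(A,h)$, and keep only the corresponding variables of $A$. Doing this for each $h$ in turn shrinks $A$ by a factor of at most $(\beta+1)^\beta\leqslant K_A$.

Now the track of each threaded pair $(X,h)$ contains all $h$-th negative edges of $X$, and no negative edge of the other side. Different tracks may overlap. We treat them as separate paths.

\medskip
\noindent\textbf{Step 3: Nested cells.}
We proceed in stages $t=0,1,\dots$. At stage $t$ we have sets $A_t$ and $B_t$. We also have, on each track, at most $\beta$ edge-disjoint subpaths, called \emph{$t$-cells}, which cover all negative edges of $A_t\cup B_t$ on that track. Initially $A_0$ and $B_0$ are the sets left by Step 2, and each track is a single $0$-cell.

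At stage $t$, call a link \emph{light} if it meets at most $\varepsilon_A|A_t|$ variables of $A_t$ and at most $\varepsilon_B|B_t|$ variables of $B_t$. Classify each $b\in B_t$ by the set of pairs $(a,\sigma)$, with $a\in A_t$, for which $(a,b)$ has a light $\sigma$-link. There are at most $L_B$ classes. Let $B'_t$ be the largest. Then classify each $a\in A_t$ by the set of types $\sigma$ for which it has light $\sigma$-links with the variables of $B'_t$. There are at most $L_A$ classes. Let $A'_t$ be the largest. For each type $\sigma$, either all pairs in $A'_t\times B'_t$ have a light $\sigma$-link or none does. In the second case we say that $\sigma$ is \emph{heavy at stage $t$}.

We stop if every type that is heavy at stage $t$ was also heavy at $J$ or more earlier stages. Otherwise we do the following for each side $X$. Split the $t$-cells on the tracks of $X$ greedily into edge-disjoint subpaths, each containing at most $\delta_X|X_t|$ negative edges of $X_t$. By~\eqref{eq:size}, this produces at most $2\beta/\delta_X+\beta\leqslant3\beta/\delta_X$ subpaths on each track. Classify the variables of $X'_t$ by recording, for each of their negative edges and each track of $X$, the subpath containing the edge, if there is one. There are at most $(4\beta/\delta_X)^{\beta^2}$ classes. Let $X_{t+1}$ be the largest, so that $|X_{t+1}|\geqslant|X_t|/K_X$. The $(t+1)$-cells are those subpaths that contain a negative edge of $X_{t+1}$. There are at most $\beta$ of them on each track, and each lies in a $t$-cell.

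At every stage where we do not stop, some type is heavy for at most the $J$-th time. So we stop at a stage $t^*\leqslant QJ=T$. Step 2 and each of the at most $T+1$ stages shrink $X$ by a factor of at most $K_X$, as promised in Step 1. Let $H$ be the set of ends of all $t$-cells with $1\leqslant t\leqslant t^*$. Each stage has at most $2\beta^2$ cells, so $|H|\leqslant4\beta^2T$.

\medskip
\noindent\textbf{Step 4: The types that are not heavy at stage $t^*$.}
For each such type $\sigma$ and each $(a,b)\in A'_{t^*}\times B'_{t^*}$, fix a $\sigma$-link that is light at stage $t^*$. Choose $m$-sets $A\subseteq A'_{t^*}$ and $B\subseteq B'_{t^*}$ uniformly and independently at random. Recall that a link for $(a,b)$ meets neither $a$ nor $b$. Conditioned on $a\in A$ and $b\in B$, the probability that the fixed link meets a variable of $A\cup B$ is therefore at most
\[
\sum_{X\in\{A,B\}}\frac{m\,\varepsilon_X|X_{t^*}|}{|X'_{t^*}|-1}
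\leqslant2m(\varepsilon_AL_A+\varepsilon_BL_B)=\frac1{2Qm^2}.
\]
Thus the expected number of triples $(\sigma,a,b)$ with $(a,b)\in A\times B$ for which this happens is at most $1/2$. Fix $A$ and $B$ for which there is no such triple. Then all these types satisfy (a).

\medskip
\noindent\textbf{Step 5: The types that are heavy at stage $t^*$.}
Let $\sigma$ be such a type, and let $P$ be a $\sigma$-link for a pair in $A\times B$. By the stopping rule, $\sigma$ is heavy at $J$ or more stages $t<t^*$. Consider one of them. Since $A\times B\subseteq A'_t\times B'_t$, the link $P$ is not light at stage $t$. So for some side $X$, it contains more than $\varepsilon_X|X_t|=4\beta^2\delta_X|X_t|$ negative edges of $X_t$.

By $(*)$, at most $\beta\delta_X|X_t|$ of these edges have a number $h$ with $(X,h)$ not threaded. At most $\beta^2\delta_X|X_t|$ of them lie in $(t+1)$-cells on the tracks of $X$. Hence we can choose an edge $e_t$ of $P$ and a track on which $e_t$ lies in a $t$-cell but in no $(t+1)$-cell.

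The parts of the tracks outside the $t^*$-cells form at most $2\beta(\beta+1)=J-1$ subpaths. None of them contains an edge belonging to $A\cup B$, and each $e_t$ lies in one of them, on its chosen track. So two edges $e_t$ and $e_{t'}$ with $t<t'$ lie in the same subpath. On that track, $e_{t'}$ lies in a $(t+1)$-cell and $e_t$ does not. Therefore an end of that cell, which is a vertex of $H$, lies between the two edges.

Rename the two edges $e$ and $e'$, with $e$ earlier on the track. Follow $P$ from its start to the head of $e$, then follow the track to the tail of $e'$, and then follow $P$ from $e'$ to its end. This is a walk in $G$ whichever of $e$ and $e'$ comes first on $P$. Its middle part visits $H$ and has no edge belonging to $A\cup B$. So $\sigma$ satisfies (b), and the lemma is proved. \qed

\begin{remark}
The position of the threshold was used only to choose $z$. For the function that accepts inputs with at least $k$ ones, where $k\leqslant n/2$, a suitable $z$ exists whenever $m\leqslant k$. Both theorems only need values $m\leqslant\log n$. So they hold for all thresholds with $\log n\leqslant k\leqslant n/2$.
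\end{remark}

\section{The graph $P_3\sqcup K_2$ has a subpolynomial upper bound}\label{sec:last}

\subsection{The colorings}
Put $\ell=\lceil\log n\rceil$, $w=\lceil\sqrt{\ell\log\ell}\,\rceil$ and $g=\lceil\ell/w\rceil$. Identify the vertices of $K_n$ with distinct strings in $\{0,1\}^\ell$. For $u\neq v$, let $\delta(uv)$ be the first coordinate in which $u$ and $v$ differ. Three bits cannot be pairwise different, so
\begin{equation}\label{eq:triangle}
\text{$\delta$ is not constant on the edges of any triangle.}
\end{equation}
Assign to the vertices $v$ distinct polynomials $p_v$ of degree less than $g$ over $\F_{2^w}$. This is possible since $2^{wg}\geqslant n$. As $2^w\geqslant\ell$, we may identify $[\ell]$ with a subset of $\F_{2^w}$. For $u\neq v$, the set
\[
I(u,v)=\{k\in[\ell]:p_u(k)=p_v(k)\}
\]
has fewer than $g$ elements. For distinct vertices $v,s,s'$, define
\[
D_v(s,s')=\big(\delta(vs),\ I(v,s),\ p_{s'}(\delta(vs)),\ s'|_{I(v,s)}\big),
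\]
where the last entry lists the bits of $s'$ in the coordinates $I(v,s)$.

For an edge $e$, let $e^0$ and $e^1$ be its ends with bits $0$ and $1$ in coordinate $\delta(e)$. The colorings are
\[
f_v(e)=\begin{cases}
\delta(e)&\text{if }v\in e,\\
\big(\delta(e),\ D_v(e^0,e^1),\ D_v(e^1,e^0)\big)&\text{if }v\notin e.
\end{cases}
\]
There are at most $\ell(\ell+1)^g2^{w+g}$ possible values of $D_v$. So the number of colors is
\[
2^{O(w+g\log\ell)}=2^{O(\sqrt{\log n\log\log n})}.
\]

Say that $v$ \emph{confuses} two edges if $f_v$ gives them the same color. Such edges have the same value of $\delta$, and $v$ lies in both or in neither.

\begin{lemma}\label{lem:three}
Let $e_1,e_2,e_3$ be edges, let $u\in e_1\setminus(e_2\cup e_3)$, and let $v\in e_2\setminus(e_1\cup e_3)$. If $u$ confuses $e_2$ and $e_3$, then $v$ does not confuse $e_1$ and $e_3$.
\end{lemma}

\begin{proof}
Suppose that both confusions occur. By the symmetry between $0$ and $1$, assume that $u=e_1^0$. The first confusion gives $D_u(e_2^0,e_2^1)=D_u(e_3^0,e_3^1)$. Put $k=\delta(ue_2^0)=\delta(ue_3^0)$.

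If $v=e_2^0$, then the second confusion gives $\delta(ve_3^0)=\delta(vu)=k$, contrary to~\eqref{eq:triangle}. If $v=e_2^1$, then the third entry of $D_u$ shows that $k\in I(v,e_3^1)$. The second confusion gives $D_v(e_1^1,u)=D_v(e_3^1,e_3^0)$. So $u$ and $e_3^0$ agree in coordinate $k$, contrary to the definition of $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:last}}
Take a path $abcd$ and an edge $xy$ disjoint from it. Suppose that each of the six vertices confuses two of the four edges.

The vertex $a$ confuses two of $bc,cd,xy$, and $d$ confuses two of $ab,bc,xy$. By Lemma~\ref{lem:three}, applied to $(ab,cd,bc)$ with $u=a$ and $v=d$, one of these two confusions involves $xy$. Reversing the path if necessary, we may assume that $a$ confuses $xy$ with an edge $e\in\{bc,cd\}$. By Lemma~\ref{lem:three}, applied to $(ab,e,xy)$ with $u=a$ and $v=c$, the vertex $c$ does not confuse $ab$ and $xy$. So $c$ confuses $bc$ and $cd$, and
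\[
\delta(bc)=\delta(cd)=\delta(xy)=:\kappa .
\]
Any two of the four edges include one of these three. So every confused pair consists of edges with $\delta=\kappa$.

Call a vertex \emph{left} if it agrees with $c$ in coordinate $\kappa$, and \emph{right} otherwise. Then $b$ and $d$ are right. We name the ends of $xy$ so that $x$ is left and $y$ is right. If $ab$ is in a confused pair, then $a$ is left. When a vertex $v$ confuses two edges not containing it, the values of $D_v$ agree with left end matched to left end and right end matched to right end. We apply this to $a$, $x$ and $d$ in turn.

The vertex $a$ confuses $e$ and $xy$, whose left ends are $c$ and $x$. Hence
\begin{equation}\label{eq:a}
\delta(ac)=\delta(ax)\qquad\text{and}\qquad I(a,c)=I(a,x)\subseteq I(c,x).
\end{equation}
The inclusion holds because $p_c$ and $p_x$ both agree with $p_a$ on this set.

The vertex $x$ confuses two of $ab,cb,cd$. If $ab$ were one of them, we would have $\delta(xa)=\delta(xc)$, contrary to~\eqref{eq:triangle} and~\eqref{eq:a}. So $D_x(c,b)=D_x(c,d)$, and thus $b$ and $d$ agree in all coordinates of $I(c,x)$.

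Finally, $d$ confuses two of $ab,cb,xy$, and at least one of the two has right end $b$. Put $k=\delta(bd)$. Comparing the values of $D_d$ with the right ends listed first, we see that the polynomials of the two left ends agree at $k$. These left ends are two distinct vertices among $a,c,x$, so $k\in I(c,x)$ by~\eqref{eq:a}. But $b$ and $d$ differ in coordinate $k$. This contradiction shows that every copy of $P_3\sqcup K_2$ is rainbow under the coloring of one of its vertices. \qed

\section{Concluding remarks and open problems}\label{sec:conclusion}
The least size of a span program for majority over $\F_2$ is now known to lie between $(1-o(1))n\log\log n$ and $O(n\log n)$. For monotone span programs the upper bound gives the correct order~\cite{KW}.

\begin{question}
Does every span program for $\MAJ_n$ over $\F_2$ have size $\Omega(n\log n)$? Does the same hold for nondeterministic branching programs?
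\end{question}

In both of our proofs, all variables of $B$ must behave in the same way towards all variables of $A$. The pigeonhole principle gives this only when $|A|$ is at most logarithmic in $n$. To go beyond $n\log\log n$ by splicing, one would have to work with a weaker kind of uniformity.

On the coloring side, it is still unknown whether $n^{o(1)}$ colors suffice in Problem~\ref{prob:W}. It would also be interesting to decide whether $C(n,P_3)$ and $C(n,P_3\sqcup K_2)$, which are both unbounded~\cite{AB}, are at most polylogarithmic in $n$.

\end{document}
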